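\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
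\newcommand{\bw}{\mathbf{w}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Multiple factorial values]{A Zagier--Hoffman theorem for multiple factorial values in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the nested series obtained from Carlitz multiple polylogarithms when the Frobenius map is replaced by a translation. These are complex numbers, and in depth one they include the values of the exponential function and of the Bessel function $I_0$. We determine all algebraic relations among them, in every weight and depth and at all algebraic arguments. At the argument $1$ we obtain an algebra of real numbers for which the analogues of Zagier's dimension conjecture, Hoffman's basis conjecture and the direct sum conjecture hold unconditionally.
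\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical conjectures}
Our subject is a family of nested series in characteristic zero for which the questions usually asked about multiple zeta values (MZV's) can be answered completely. We begin with these questions.

An \emph{index} is a tuple $\fs=(s_1,\ldots,s_r)$ of positive integers. Its weight is $\wt(\fs):=\sum s_i$ and its depth is $r$. If $s_1\geq 2$, the associated real MZV is
\[
\zeta(\fs):=\sum_{n_1>\cdots>n_r\geq 1}\frac{1}{n_1^{s_1}\cdots n_r^{s_r}}.
\]
Let $\mathfrak{Z}_w$ be the $\QQ$-span of the MZV's of weight $w$.

\begin{conjecture}\label{Con:classical}
\leavevmode
\begin{enumerate}
\item \textup{(Zagier \cite{Za94})} $\sum_{w\geq 0}(\dim_\QQ\mathfrak{Z}_w)X^w=(1-X^2-X^3)^{-1}$.
\item \textup{(Hoffman \cite{Ho97})} The $\zeta(\fs)$ of weight $w$ with all $s_i\in\{2,3\}$ form a basis of $\mathfrak{Z}_w$.
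\item The sum of the spaces $\mathfrak{Z}_w$ is direct.
\end{enumerate}
\end{conjecture}

The upper bound in (1) is a theorem of Terasoma \cite{Te02} and Deligne--Goncharov \cite{DG05}, and Brown \cite{Br12} showed that the elements in (2) span. The independence statements are open.

For Thakur's MZV's over $\mathbb{F}_q[\theta]$, the counterparts of all three statements are known. Chang \cite{C14} proved the direct sum theorem. Following work of Ngo Dac \cite{ND21}, the basis and dimension theorems were proved by Chang--Chen--Mishiba \cite{CCM23}, who also found generators for all linear relations, and independently by Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP24}. Lai \cite{La26} has since shown that these values form a polynomial algebra. The proofs pass to the Carlitz multiple polylogarithms
\begin{equation}\label{E:CMPL}
\Li_\fs(\bone)=\sum_{n_1>\cdots>n_r\geq 0}\frac{1}{L_{n_1}^{s_1}\cdots L_{n_r}^{s_r}},\qquad L_n:=\prod_{i=1}^n(\theta-\theta^{q^i}),
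\end{equation}
and apply the transcendence criterion of Anderson--Brownawell--Papanikolas \cite{ABP04}.

\subsection{The main results}
The factors of $L_n$ are the differences between $\theta$ and its iterates under $\theta\mapsto\theta^q$. If we iterate $\theta\mapsto\theta-1$ instead, then $L_n$ becomes $n!$ and \eqref{E:CMPL} becomes a real number. More generally, for an index $\fs$, a polynomial $Q\in\oQ[n_1,\ldots,n_r]$ and $z_1,\ldots,z_r\in\oQ^\times$, we put
\[
E_\fs(Q;z_1,\ldots,z_r):=\sum_{n_1>\cdots>n_r\geq 0}Q(n_1,\ldots,n_r)\,\frac{z_1^{n_1}\cdots z_r^{n_r}}{n_1!^{s_1}\cdots n_r!^{s_r}}\in\CC .
\]
We call these numbers \emph{multiple factorial values} (MFV's). For example, $E_1(1;z)=e^z$ and $E_2(1;z)=I_0(2\sqrt z)$.

Let $\cE_0:=\oQ$. For $w\geq1$, let $\cE_w$ be the $\oQ$-span of all $E_\fs(Q;\bone)$ with $\wt(\fs)=w$, where $\bone:=(1,\ldots,1)$.

\begin{theorem}\label{T:basis}
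\leavevmode
\begin{enumerate}
\item For $w\geq1$, the real numbers
\[
E_\fs(n_1^{j_1}\cdots n_r^{j_r};\bone),\qquad \wt(\fs)=w,\quad 0\leq j_i<s_i,
\]
form a $\oQ$-basis of $\cE_w$. Hence $\dim_{\oQ}\cE_w$ is the Fibonacci number $F_{2w}$, that is, $1,3,8,21,\ldots$ for $w=1,2,3,4,\ldots$.
\item The sum $\cE:=\sum_{w\geq0}\cE_w$ is direct.
\item $\cE$ is a polynomial algebra over $\oQ$. It is freely generated by the numbers in \textup{(1)} for which $(s_1,j_1)\cdots(s_r,j_r)$ is a Lyndon word, for any fixed total order on the pairs $(s,j)$.
\end{enumerate}
\end{theorem}

In particular, the direct analogues $E_\fs(1;\bone)$ of \eqref{E:CMPL}, taken over all indices, are linearly independent over $\oQ$ together with $1$.

We next allow arbitrary algebraic arguments. Two kinds of relations hold for formal reasons. The \emph{harmonic product} expands a product of MFV's as a sum of MFV's, and \emph{telescoping} lowers the depth when one factor of the summand is a difference $g(n_i)-g(n_i-1)$. In Sec.~\ref{Sec:product} we build a $\oQ$-algebra $H$ from these two rules, together with an evaluation homomorphism $E\colon H\to\CC$.

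There are three further families of relations. Put
\[
\omega_m(n_1,n_2):=\sum_{j=0}^{m-1}(-1)^jn_1^{m-1-j}n_2^j=\frac{n_1^m-(-n_2)^m}{n_1+n_2}.
\]
With the convention $E_1(1;0):=1$, we have for $y,z\in\oQ^\times$
\begin{align}
&E_1(1;y)\,E_1(1;z)=E_1(1;y+z),\tag{R1}\label{R1}\\
&\sum_{j=0}^{m-1}(-1)^jE_m(n^{m-1-j};y)\,E_m(n^j;-y)=0\qquad(m\geq3\text{ odd}),\tag{R2}\label{R2}\\
&E_{(m,m)}(\omega_m;y,y)+E_{(m,m)}(\omega_m;-y,-y)=E_{2m}(n^{m-1};y^2)\qquad(m\text{ even}).\tag{R3}\label{R3}
\end{align}
Our main theorem says that this list is complete.

\begin{theorem}\label{T:relations}
Every algebraic relation over $\oQ$ among MFV's follows from the harmonic product, telescoping, \eqref{R1}, \eqref{R2} and \eqref{R3}. More precisely, the kernel of $E\colon H\to\CC$ is the ideal generated by the elements corresponding to \eqref{R1}, \eqref{R2} and \eqref{R3}.
\end{theorem}

\begin{remark}
These theorems concern a characteristic zero counterpart of the values studied in \cite{CCM23}. They do not prove any case of Conjecture~\ref{Con:classical}. Our method uses the factorial decay of the summands, which real MZV's lack.
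\end{remark}

\begin{remark}
For $\fs=(1)$, Theorem~\ref{T:relations} is the Lindemann--Weierstrass theorem, and for $\fs=(2)$ it is Siegel's theorem on Bessel values \cite{Si29}. All of depth one belongs to the theory of hypergeometric $E$-functions developed by Katz \cite{Ka87}, Beukers--Brownawell--Heckman \cite{BBH88} and Salikhov \cite{Sa90}, and we claim no novelty there. The new content is in depth at least two.

For \emph{sequences} of partial sums, the link between telescoping and algebraic independence is due to Schneider \cite{Sc10}. It does not settle the question for the limits. Indeed, \eqref{R1}--\eqref{R3} hold only in the limit.
\end{remark}

\subsection{Strategy of proofs}
We replace each $z_i$ by $z_ix^{s_i}$ for a variable $x$. The MFV's become values of $E$-functions at $x=1$, and the Siegel--Shidlovskii theorem takes over the role that \cite{ABP04} has in \cite{CCM23}. What must be computed is a functional transcendence degree. We do this in two parts.
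\begin{itemize}
\item[(I)] Nested sums modulo telescoping form a Hopf algebra with a compatible connection. As a coalgebra it is cofree on its depth one part (Theorem~\ref{T:generators}). The differential Galois group therefore acts on a free Lie algebra.
\item[(II)] We determine enough of this group to compute the orbit of our solution.
\begin{itemize}
\item[(II-1)] Its reductive quotient is read off from a theorem of Katz (Proposition~\ref{P:G0}).
\item[(II-2)] We find exactly where the depth two extensions split (Theorem~\ref{T:split}). A splitting must be polynomial in $x$, while its leading term at $x=\infty$ is given by an explicit formula. These conditions are compatible only in the case \eqref{R3}.
\item[(II-3)] Depth two supplies quadratic derivations of the free Lie algebra, and their brackets give all derivations of higher degree (Lemma~\ref{L:key}). This is why no new relation appears in depth three or more.
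\end{itemize}
\end{itemize}

\subsection{Organization of the paper}
In Sec.~\ref{Sec:product} we construct $H$ and verify \eqref{R2} and \eqref{R3}. Sec.~\ref{Sec:generators} gives linear and algebra generators of $H$. In Sec.~\ref{Sec:DE} we study the differential equations in depths one and two. Sec.~\ref{Sec:independence} contains the key lemma and the proofs of both theorems.

\section{The harmonic product and telescoping}\label{Sec:product}

\subsection{Words}
A \emph{colour} is a pair $a=(s,z)\in\ZZ_{>0}\times\oQ^\times$, and its weight is $\wt(a):=s$. Colours form a commutative semigroup under $(s,z)(s',z'):=(s+s',zz')$. Put $\cO:=\oQ[x,x^{-1}]$ and consider the non-unital commutative algebra
\[
R:=\bigoplus_aR_a,\qquad R_a:=\cO[n]\,e_a,\qquad e_ae_b:=e_{ab}.
\]
Each $g\in R$ defines a sequence $(g(n))_{n\geq0}$ through $e_a(n):=z^nx^{sn}/n!^s$, and we set $g(-1):=0$. Define
\[
\sigma(Q(n)e_a):=\frac{n^s}{zx^s}\,Q(n-1)\,e_a,\qquad
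\partial(Qe_a):=\Bigl(x\frac{dQ}{dx}+snQ\Bigr)e_a .
\]
Then $(\sigma g)(n)=g(n-1)$, the map $\partial$ is a derivation of $R$, and $\sigma\partial=\partial\sigma$.

Let $\fh:=\bigoplus_{r\geq0}R^{\otimes r}$, with tensor products over $\cO$. We write pure tensors as words $[g_1,\ldots,g_r]$ of depth $r$, and $[\bu,\bv]$ denotes concatenation. The harmonic product has the empty word as unit and satisfies
\[
[g,\bu]*[h,\bv]=[g,\bu*[h,\bv]]+[h,[g,\bu]*\bv]+[gh,\bu*\bv].
\]
With the deconcatenation coproduct $\Delta$, it makes $\fh$ a commutative Hopf algebra \cite{Ho00}. This Hopf algebra is graded by the product of the colours of the letters, and hence by weight. The Leibniz rule extends $\partial$ to $\fh$, compatibly with $*$ and $\Delta$. The map
\[
S([g_1,\ldots,g_r]):=\sum_{n_1>\cdots>n_r\geq0}g_1(n_1)\cdots g_r(n_r)
\]
is an algebra homomorphism from $\fh$ to holomorphic functions on $\CC^\times$, and it carries $\partial$ to $x\,d/dx$.

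\subsection{Telescoping relations}
We borrow the box-plus notation of \cite{CCM23}. Put $[\bu,g]\boxplus[h,\bv]:=[\bu,gh,\bv]$, and let $\boxplus$ be zero when either word is empty. For words $\bu,\bv$ and $g\in R$, define
\[
T(\bu,g,\bv):=[\bu,g-\sigma g,\bv]+[\bu,g]\boxplus\bv-\bu\boxplus[\sigma g,\bv].
\]
Let $\cT\subset\fh$ be the $\cO$-span of these elements.

\begin{proposition}\label{P:Hopf}
The module $\cT$ is a graded ideal and coideal of $\fh$. It is stable under $\partial$, and $S(\cT)=0$.
\end{proposition}

\begin{proof}
For $-1\leq n'<n''\leq\infty$ we have
\[
\sum_{n'<n<n''}(g-\sigma g)(n)=(\sigma g)(n'')-g(n'),
\]
where the terms at $-1$ and $\infty$ are zero. This gives $S(\cT)=0$. Clearly $\cT$ is graded, and it is $\partial$-stable because $\sigma\partial=\partial\sigma$. Listing the cuts of each word, we find
\[
\Delta T(\bu,g,\bv)=\sum_{\bu=[\bu',\bu'']}\bu'\otimes T(\bu'',g,\bv)+\sum_{\bv=[\bv',\bv'']}T(\bu,g,\bv')\otimes\bv'',
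\]
so $\cT$ is a coideal.

Now write $T(\bu,g,\bv)=T^+(\bu,g,\bv)-T^-(\bu,\sigma g,\bv)$ with
\[
T^+(\bu,g,\bv):=[\bu,g,\bv]+[\bu,g]\boxplus\bv,\qquad T^-(\bu,g,\bv):=[\bu,g,\bv]+\bu\boxplus[g,\bv].
\]
A harmonic product is a sum over interleavings in which tied letters are multiplied. In $T^+(\bu,g,\bv)*\bw$, split $\bw$ into the letters placed strictly before $g$ and the rest. In $T^-(\bu,g,\bv)*\bw$, split it into the letters placed strictly after $g$ and the rest. In both cases we obtain
\[
T^\pm(\bu,g,\bv)*\bw=\sum_{\bw=[\bw',\bw'']}T^\pm(\bu*\bw',g,\bv*\bw'').
\]
The same formula then holds for $T$, so $\cT$ is an ideal.
\end{proof}

We obtain graded Hopf algebras
\[
\cH:=\fh/\cT,\qquad H:=\cH/(x-1)\cH .
\]
Evaluating $S$ at $x=1$ defines the homomorphism $E\colon H\to\CC$. For $a_i=(s_i,z_i)$, it sends $[n^{j_1}e_{a_1},\ldots,n^{j_r}e_{a_r}]$ to $E_\fs(n_1^{j_1}\cdots n_r^{j_r};z_1,\ldots,z_r)$. In this way the difference of the two sides of each of \eqref{R1}--\eqref{R3} is regarded as an element of $H$.

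\subsection{The three families}
\begin{proposition}\label{P:three}
The identities \eqref{R1}, \eqref{R2} and \eqref{R3} hold.
\end{proposition}

\begin{proof}
The first is the addition law of the exponential. For the others we compare coefficients of $y^N$, which vanish for $N=0$. For $N\geq1$, put $h(k):=(k!\,(N-1-k)!)^{-m}$ if $0\leq k<N$, and $h(k):=0$ otherwise. Then
\[
\frac{N\,\omega_m(k,N-k)}{(k!\,(N-k)!)^m}=h(k-1)-(-1)^mh(k)\qquad(0\leq k\leq N).
\]
If $m$ is odd, the alternating sum over $k$ is zero, which is \eqref{R2}. If $m$ is even, only even $N=2l$ contribute to the left side of \eqref{R3}, with coefficient
\[
\frac1l\sum_{l<k\leq 2l}\bigl(h(k-1)-h(k)\bigr)=\frac{h(l)}{l}=\frac{l^{m-1}}{l!^{2m}}.\qedhere
\]
\end{proof}

\section{Generators}\label{Sec:generators}
The aim of this section is to describe $\cH$ as a coalgebra and $H$ as an algebra.

\subsection{Reduced words}
A letter $n^je_a$ is \emph{reduced} if $0\leq j<\wt(a)$, and a word is reduced if all its letters are.

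\begin{lemma}\label{L:depthone}
For $a=(s,z)$, the functions $S([n^je_a])$ with $0\leq j<s$ are linearly independent over $\cO$.
\end{lemma}

\begin{proof}
Put $X:=zx^s$. Separating the exponents of $x$ modulo $s$, it suffices to consider a relation $S([\sum_{k\geq0}X^kQ_k(n)e_a])=0$ with $Q_k\in\oQ[n]$ of degree less than $s$. The coefficient of $X^N$ gives
\[
\sum_kQ_k(N-k)\bigl(N(N-1)\cdots(N-k+1)\bigr)^s=0\qquad(N\geq0).
\]
If $Q_k\neq0$, the $k$th term has degree between $ks$ and $ks+s-1$ in $N$. Hence all $Q_k$ vanish.
\end{proof}

\begin{theorem}\label{T:generators}
The reduced words form an $\cO$-basis of $\cH$. A word of depth $r$ is a combination of reduced words of depth at most $r$, whose colours are products of the original ones.
\end{theorem}

\begin{proof}
The element $(1-\sigma)(n^ke_a)$ has degree $k+\wt(a)$ in $n$, and its leading coefficient is a unit. So $R_a$ is spanned by the reduced letters and $(1-\sigma)R_a$. Modulo $\cT$, a word containing a letter $g-\sigma g$ is a combination of words of smaller depth. Induction on the depth proves the spanning assertions.

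For independence, extend scalars to $\oQ(x)$. Let $\iota$ be the natural coalgebra map from the tensor coalgebra on the reduced letters to $\cH\otimes\oQ(x)$. It is injective in depth at most one, by the colour grading and Lemma~\ref{L:depthone}. Suppose that it is injective in depth less than $r$, where $r\geq2$, and let $P\in\ker\iota$ have depth at most $r$. The reduced coproduct of $P$ is killed by $\iota\otimes\iota$ and involves only words of depth less than $r$, so it is zero. Thus $P$ has depth one, and $P=0$.
\end{proof}

\subsection{Algebra generators}
For a semigroup $\cC$ of colours, let $\cH_\cC\subset\cH$ and $H_\cC\subset H$ be spanned by the reduced words with colours in $\cC$. By Theorem~\ref{T:generators} these are Hopf subalgebras, and $\cH_\cC$ is $\partial$-stable.

\begin{corollary}\label{C:polynomial}
The algebra $H_\cC$ is freely generated by its reduced Lyndon words. The generators of depth two may be replaced by any weight-homogeneous elements of depth at most two whose depth two parts form a basis of the antisymmetric tensors.
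\end{corollary}

\begin{proof}
The graded algebra of $H_\cC$ for the depth filtration is the shuffle algebra on the reduced letters. It is freely generated by the Lyndon words \cite{Ra79}, and its decomposable elements of depth two are the symmetric tensors. Homogeneous free generators of the graded algebra lift to free generators of $H_\cC$.
\end{proof}

\section{Differential equations}\label{Sec:DE}
The main result of this section is Theorem~\ref{T:split}, which determines where the extensions in depth two split.

From now on we fix a finitely generated semigroup $\cC$ of colours and an integer $w\geq1$. All colours are taken from the finite set of elements of $\cC$ of weight at most $w$. Put $F:=\CC(x)$, and let $M$ be the part of weight at most $w$ of $\cH_\cC\otimes_\cO F$. It is a finite-dimensional differential module for $\partial$.

\subsection{The Siegel--Shidlovskii theorem}
An \emph{$E$-function} is a series $\sum c_Nx^N/N!$ with $c_N\in\oQ$ that satisfies a nonzero linear differential equation over $\oQ(x)$, such that the conjugates of $c_N$ and a common denominator of $c_0,\ldots,c_N$ grow at most exponentially in $N$.

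\begin{theorem}[{\cite{Sh89}; see \cite[Thm.~1.1]{Beu06}}]\label{T:SS}
Let $f_1,\ldots,f_k$ be $E$-functions satisfying a linear system of first order with coefficients in $\oQ[x,x^{-1}]$. Then
\[
\trdeg_{\oQ}\oQ(f_1(1),\ldots,f_k(1))=\trdeg_{\oQ(x)}\oQ(x,f_1,\ldots,f_k).
\]
\end{theorem}

This applies to the functions $S(\bw)$, where $\bw$ runs over the reduced words in $M$. They satisfy such a system by Theorem~\ref{T:generators}. Their coefficients are
\[
c_N=\sum_{\substack{n_1>\cdots>n_r\geq0\\ \sum s_in_i=N}}\frac{N!}{\prod_in_i!^{s_i}}\prod_in_i^{j_i}z_i^{n_i},
\]
and the fraction is a multinomial coefficient of size at most $w^N$.

We use differential Galois theory as in \cite{PS03}. Galois groups act on the fibres at the ordinary point $x=1$. Differential submodules correspond to subrepresentations, and we use the same symbol for a module and its representation. The field generated over $F$ by the coordinates of a solution has transcendence degree equal to the dimension of the orbit of that solution.

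\subsection{Depth one}
For $a=(s,z)$, let $V_a\subset M$ be spanned by the words $[n^je_a]$, which we abbreviate to $n^j$. Then
\[
V_a=F[n]/(n^s-zx^s),\qquad\partial(n^j)=s\,n^{j+1}.
\]
We write elements of $V_b\otimes V_c$ as polynomials in $n_1,n_2$. The tensor
\begin{equation}\label{E:omega}
\omega_{m,y}:=\omega_m(n_1,n_2)\in V_{(m,y)}\otimes V_{(m,(-1)^my)}
\end{equation}
is nondegenerate, and $\partial\omega_{m,y}=m(n_1^m-(-n_2)^m)=0$. So the two factors are dual to each other.

Let $G_0$ be the Galois group of $\bigoplus_aV_a$. Among the colours of weight at least two, we declare $(s,z)$ and $(s,-z)$ equivalent when $s$ is odd.

\begin{proposition}\label{P:G0}
We have $G_0=\TT\times\prod G_a$, where $a$ runs over representatives of the equivalence classes. Here $\TT$ is the torus whose character group is $\sum_{(1,z)\in\cC}\ZZ z$, and it acts on the $V_{(1,z)}$. For $a=(s,z)$ with $s\geq2$, the group $G_a$ is $\SL_s$ if $s$ is odd and $\Sp_s$ if $s$ is even. It acts on $V_a$ by the standard representation and on an equivalent colour by the dual. All other actions are trivial.
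\end{proposition}

\begin{proof}
Katz \cite{Ka87} proved that, for $s\geq2$, the equation $(X\,d/dX)^sf=Xf$ has Galois group $\SL_s$ for odd $s$ and $\Sp_s$ for even $s$; see also \cite[\S\S6, 13]{FG09}. These groups are connected, so they are unchanged by the substitution $X=zx^s$. The module $V_{(1,z)}$ has the solution $e^{zx}$. Together with \eqref{E:omega}, this shows that $G_0$ lies in the stated product and surjects onto each factor.

By the Goursat--Kolchin--Ribet argument (cf.~\cite[\S1.8]{Ka90}), it suffices to show that $\Lie G_0$ surjects onto each product of two simple factors. Suppose that this fails for inequivalent $a=(s,z)$ and $b=(s',z')$. Then the image is the graph of an isomorphism. This forces $s=s'$, and $V_a$ is isomorphic to $V_b$ or to its dual over a finite extension of $F$. The exponential factors of $V_a$ at infinity are the $e^{s\gamma x}$ with $\gamma^s=z$. Comparing them gives $z'=z$ or $z'=(-1)^sz$, a contradiction.
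\end{proof}

\subsection{Some lemmas in depth two}
Order the colours in some way. Put $\Lambda_{b,c}:=V_b\otimes V_c$ for $b<c$, and let $\Lambda_{b,b}\subset V_b\otimes V_b$ consist of the antisymmetric tensors. For $a=(s,z)$, put
\[
\Lambda_a:=\bigoplus_{b\leq c,\ bc=a}\Lambda_{b,c}.
\]
We always write $b=(s_1,z_1)$ and $c=(s_2,z_2)$, so that $s=s_1+s_2$ and $z=z_1z_2$. Regarding tensors as reduced words of depth two, we set $N_a:=V_a\oplus\Lambda_a\subset M$.

The derivation multiplies a monomial word of depth two by $s_1n_1+s_2n_2$. The result is reduced by the telescoping rules
\begin{equation}\label{E:rules}
\begin{aligned}
n_1^{s_1}P(n_2)&=z_1x^{s_1}P(n_2)+z_1x^{s_1}P(n)&&(\deg P<s_2),\\
P(n_1)n_2^{s_2}&=z_2x^{s_2}P(n_1)-n^{s_2}P(n)&&(\deg P<s_1),
\end{aligned}
\end{equation}
in which the last terms lie in $V_a$. Hence $N_a$ is $\partial$-stable, and we have an exact sequence of differential modules
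\begin{equation}\label{E:extension}
0\longrightarrow V_a\longrightarrow N_a\longrightarrow\Lambda_a\longrightarrow0 .
\end{equation}

\begin{lemma}\label{L:list}
Every irreducible submodule $U\subset\Lambda_a$ is of one of the following types.
\begin{enumerate}
\item $U=\Lambda_{b,c}$ with $b\neq c$.
\item $1\in U\subsetneq\Lambda_{b,c}$, where $b=(m,y)$, $c=(m,-y)$ and $m\geq3$ is odd.
\item $n_1-n_2\in U\subset\Lambda_{b,b}$, where $b=(m,y)$ and $m\geq3$.
\item $U=F\omega_{m,y}$, where $m\geq3$ is odd.
\item $U=F(c_+\omega_{m,y}+c_-\omega_{m,-y})$, where $m$ is even and $c_\pm\in\CC$, with $c_\pm=0$ if $(m,\pm y)\notin\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{P:G0}, a nonzero $\Lambda_{b,c}$ is irreducible unless it contains one of the tensors \eqref{E:omega} with $m\geq3$. In that case it is the sum of $F\omega_{m,y}$ and an irreducible module, namely the adjoint representation of $\SL_m$ or the primitive exterior square of $\Sp_m$. This complement is the kernel of the contraction inverse to $\omega_{m,y}$, which kills every monomial of degree less than $m-1$. So it contains $1$ or $n_1-n_2$, respectively.

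It remains to show that the only distinct isomorphic summands found in this way are $F\omega_{m,y}$ and $F\omega_{m,-y}$ with $m$ even.
\begin{itemize}
\item The case $s_1\neq s_2$ occurs exactly when a simple factor of weight greater than $s/2$ acts nontrivially. Its action identifies the colour of larger weight, and hence the pair $\{b,c\}$.
\item If $s_1=s_2=1$, the character $z_1+z_2$ of $\TT$ and the product $z_1z_2=z$ identify the pair.
\item Let $s_1=s_2=m\geq2$. If two simple factors act nontrivially, their actions identify $b$ and $c$. If only one does and $m$ is even, it identifies $b=c$. If only one does and $m$ is odd, let $(m,\pm y)$ be its class. The summand is the adjoint representation when $z=-y^2$. When $z=y^2$ it is the exterior square of $V_{(m,y)}$ or of $V_{(m,-y)}$, and these have different central characters.
\item Finally, a trivial summand $F\omega_{m,y}$ has $y^2=(-1)^mz$. This gives at most one pair of colours for odd $m$, and at most two for even $m$.\qedhere
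\end{itemize}
\end{proof}

To study \eqref{E:extension} at infinity, put $t:=n/x$ and $t_i:=n_i/x$. Let $V^\circ\subset V_a$ and $\Lambda^\circ\subset\Lambda_a$ consist of the elements with constant coordinates in the reduced monomials in these variables. Boundedness and limits will refer to these coordinates as $x\to\infty$. The rules \eqref{E:rules} are homogeneous in $x$ and the summation variables, so in this basis of $N_a$ we have
\[
\partial=x\frac{d}{dx}+x\begin{pmatrix}K_V&C\\0&K_\Lambda\end{pmatrix}-D .
\]
Here $D$ multiplies a monomial by its degree, $K_V$ is multiplication by $st$ modulo $t^s-z$, and $K_\Lambda$ is multiplication by $s_1t_1+s_2t_2$ modulo the $t_i^{s_i}-z_i$. The constant map $C\colon\Lambda^\circ\to V^\circ$ records the last terms in \eqref{E:rules}.

For each root $\gamma$ of $t^s-z$, define a linear form $\lambda_\gamma$ on $\Lambda^\circ$ by the following formula on the component $(b,c)$:
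\begin{equation}\label{E:lambda}
\lambda_\gamma(Q):=\begin{cases}
\dfrac{z_1}{\gamma^{s_1}-z_1}\,Q(\gamma,\gamma)&\text{if }\gamma^{s_1}\neq z_1,\\[2ex]
\gamma\Bigl(\dfrac{Q_{t_1}}{s_1}-\dfrac{Q_{t_2}}{s_2}\Bigr)(\gamma,\gamma)&\text{if }\gamma^{s_1}=z_1.
\end{cases}
\end{equation}
The subscripts on $Q$ denote partial derivatives. The formula makes sense for all polynomials, and in both cases it satisfies
\begin{gather*}
\lambda_\gamma\bigl((s_1t_1+s_2t_2)Q\bigr)=s\gamma\,\lambda_\gamma(Q),\\
\lambda_\gamma\bigl((t_1^{s_1}-z_1)P(t_2)\bigr)=z_1P(\gamma),\qquad
\lambda_\gamma\bigl(P(t_1)(t_2^{s_2}-z_2)\bigr)=-\gamma^{s_2}P(\gamma).
\end{gather*}
Comparison with \eqref{E:rules} gives $s\gamma\,\lambda_\gamma(u)=\lambda_\gamma(K_\Lambda u)+(Cu)(\gamma)$. Thus the map $\rho^\circ\colon\Lambda^\circ\to V^\circ$ defined by $\rho^\circ(u)(\gamma):=\lambda_\gamma(u)$ for all $\gamma$ satisfies
\begin{equation}\label{E:rho0}
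K_V\rho^\circ-\rho^\circ K_\Lambda=C.
\end{equation}

In the next two lemmas, $U\subset\Lambda_a$ is an irreducible submodule over which \eqref{E:extension} splits. We write a splitting as $u\mapsto u-\rho(u)$, where $\rho\colon U\to V_a$ is $F$-linear. It commutes with $\partial$ exactly when
\begin{equation}\label{E:rho}
\partial\rho-\rho\,\partial=xC\quad\text{on }U.
\end{equation}
For $U$ of type (1), call a root $\gamma$ \emph{admissible} if $\gamma^{s_1}\neq z_1$. For the other types, call every root admissible.

\begin{lemma}\label{L:infinity}
For $u\in U\cap\Lambda^\circ$, the element $\rho(u)$ is bounded, and its limit takes the value $\lambda_\gamma(u)$ at every admissible $\gamma$.
\end{lemma}

\begin{proof}
Put $\delta:=\rho-\rho^\circ$ on $U$. By \eqref{E:rho0} and \eqref{E:rho},
\begin{equation}\label{E:delta}
\partial\delta-\delta\,\partial=D\rho^\circ-\rho^\circ D .
\end{equation}
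Choose a basis of the bounded elements of $U$ over the local ring at infinity. Its limits form a basis of a subspace $U^\circ\subset\Lambda^\circ$, on which $x^{-1}\partial$ induces $K_\Lambda$. Expand $\delta=\sum_{i\leq\mu}\delta_ix^i$ in this basis, with $\mu\geq0$. The coefficient of $x^{\mu+1}$ in \eqref{E:delta} gives
\begin{equation}\label{E:commute}
K_V\delta_\mu=\delta_\mu K_\Lambda\quad\text{on }U^\circ.
\end{equation}
The eigenvalues of $K_V$ are the $s\gamma$, and those of $K_\Lambda$ have the form $s_1\alpha+s_2\beta$ with $\alpha^{s_1}=z_1$ and $\beta^{s_2}=z_2$.

In types (2)--(5), the eigenvalues on $U^\circ$ have $|\alpha|=|\beta|=|\gamma|$ and $\alpha\neq\beta$. Hence $|s_1\alpha+s_2\beta|<|s\gamma|$, and \eqref{E:commute} gives $\delta_\mu=0$. So $\delta$ tends to zero, as required.

Now let $U$ be of type (1), and use the monomial basis. The operator $K_\Lambda$ has the eigenbasis
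\[
u_{\alpha\beta}:=p(t_1)q(t_2),\qquad p(t):=\frac{t^{s_1}-z_1}{t-\alpha},\quad q(t):=\frac{t^{s_2}-z_2}{t-\beta}.
\]
By \eqref{E:commute}, $\delta_\mu(u_{\alpha\beta})(\gamma)=0$ unless
\begin{equation}\label{E:resonance}
s_1\alpha+s_2\beta=s\gamma .
\end{equation}
Assume \eqref{E:resonance} and write $u=u_{\alpha\beta}$. Then $\delta_\mu(u)$ is a multiple of $\sum_{j<s}(t/\gamma)^j$, so $(D\delta_\mu u)(\gamma)=\frac{s-1}2\delta_\mu(u)(\gamma)$. Similarly, $Du$ equals $\frac{s-2}2u$ plus a combination of the $u_{\alpha'\beta}$ and $u_{\alpha\beta'}$ with $\alpha'\neq\alpha$ and $\beta'\neq\beta$, and these have other eigenvalues. Apply the coefficient of $x^\mu$ in \eqref{E:delta} to $u$ and evaluate at $\gamma$. The terms in $\delta_{\mu-1}$ cancel, leaving
\[
\Bigl(\mu-\frac12\Bigr)\delta_\mu(u)(\gamma)=\begin{cases}0&\text{if }\mu>0,\\(D\rho^\circ u)(\gamma)-\lambda_\gamma(Du)&\text{if }\mu=0.\end{cases}
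\]
Therefore $\delta$ is bounded, and it remains to show that the last expression vanishes when $\gamma$ is admissible.

In that case $\gamma\neq\alpha,\beta$, and \eqref{E:resonance} gives $\alpha\neq\beta$. We claim that
\begin{equation}\label{E:explicit}
\rho^\circ(u)=\frac{z_1p(t)q(t)}{t^{s_1}-z_1}-\frac{t^s-z}{(\alpha-\beta)(t-\alpha)} .
\end{equation}
The right side has no pole at $\alpha$, so it is a polynomial of degree less than $s$. Let $\eta^s=z$. If $\eta^{s_1}\neq z_1$, its value at $\eta$ is clearly $\lambda_\eta(u)$. If $\eta^{s_1}=z_1$, then this value and $\lambda_\eta(u)$ are both equal to
\[
0,\qquad\frac{z_1q(\beta)}{\beta-\alpha},\qquad-\frac{s_1\alpha^{s-1}}{\alpha-\beta}
\]
in the cases $\eta\notin\{\alpha,\beta\}$, $\eta=\beta$ and $\eta=\alpha$, respectively. This proves \eqref{E:explicit}.

We have $\lambda_\gamma(Du)=z_1\gamma(pq)'(\gamma)/(\gamma^{s_1}-z_1)$. Differentiating \eqref{E:explicit} and using $\gamma^{s_1}(\gamma^{s_2}-z_2)=-z_2(\gamma^{s_1}-z_1)$, we obtain
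\begin{align*}
(D\rho^\circ u)(\gamma)-\lambda_\gamma(Du)
&=-\frac{s_1z_1\gamma^{s_1}p(\gamma)q(\gamma)}{(\gamma^{s_1}-z_1)^2}-\frac{sz}{(\alpha-\beta)(\gamma-\alpha)}\\
&=\frac{z}{\gamma-\alpha}\Bigl(\frac{s_1}{\gamma-\beta}-\frac{s}{\alpha-\beta}\Bigr).
\end{align*}
This is zero by \eqref{E:resonance}.
\end{proof}

\begin{lemma}\label{L:test}
Let $u\in U\cap\Lambda^\circ$ be homogeneous of degree $k$ in $t_1,t_2$. Then some $P\in\CC[t]$ of degree at most $k$ satisfies $P(\gamma)=\lambda_\gamma(u)$ for all admissible $\gamma$.
\end{lemma}

\begin{proof}
Give $N_a$ and $\Lambda_a$ the $\CC[x]$-lattices of elements with polynomial coordinates in the reduced monomials in $n,n_1,n_2$, and give $U$ the induced lattice. By \eqref{E:rules}, these lattices are $\partial$-stable. Modulo $x$ the operator $\partial$ raises the degree by one, so it is nilpotent.

In bases of these lattices, the matrix $Y$ of the splitting $U\to N_a$ satisfies $xY'=YA_1-A_2Y$, where $A_1$ and $A_2$ are polynomial matrices that are nilpotent at $0$. Comparing pole orders shows that $Y$ has no pole in $\CC^\times$. A pole of order $l>0$ at $0$ would make $-l$ an eigenvalue of the nilpotent operator $Z\mapsto ZA_1(0)-A_2(0)Z$. So $Y$ is polynomial.

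Since $x^ku$ lies in the lattice, it follows that
\[
\rho(u)=\sum_{j<s}\rho_j(x)\,x^{j-k}\,t^j,\qquad\rho_j\in\CC[x].
\]
This element is bounded by Lemma~\ref{L:infinity}, so $\rho_j=0$ for $j>k$. Its limit is the required polynomial.
\end{proof}

\subsection{The split part of $N_a$}
Call $a$ \emph{exceptional} if $a=(2m,y^2)$, where $m$ is even and both $(m,y)$ and $(m,-y)$ lie in $\cC$. In that case put $Z_a:=F(\omega_{m,y}+\omega_{m,-y})$. Otherwise put $Z_a:=0$.

\begin{theorem}\label{T:split}
Every submodule of $\Lambda_a$ over which \eqref{E:extension} splits is contained in $Z_a$.
\end{theorem}

\begin{proof}
As $\Lambda_a$ is semisimple, it suffices to treat an irreducible submodule $U$. We apply Lemma~\ref{L:test} to each type in Lemma~\ref{L:list}.

\emph{Types \textup{(1)} and \textup{(2)}.} Take $u=1$. Then $z_1/(\gamma^{s_1}-z_1)$ must have the same value for all $\gamma$ with $\gamma^{s_1}\neq z_1$. But $\gamma^{s_1}$ takes $s/\gcd(s_1,s_2)$ values. If $s_1\neq s_2$, this number is at least three. If $s_1=s_2$, the values are the two square roots of $z_1z_2$, and neither equals $z_1$ because $b\neq c$. Both cases are impossible.

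\emph{Type \textup{(3)}.} Take $u=t_1-t_2$. Then $\lambda_\gamma(u)$ is $0$ at the $m$ roots of $t^m+y$ and is $2\gamma/m$ at the roots of $t^m-y$. No polynomial of degree at most one takes these values.

\emph{Type \textup{(4)}.} Take $u=\omega_m(t_1,t_2)$, with $z_1=y$. At the $m$ roots of $t^m\mp iy$ we have $\lambda_\gamma(u)=\gamma^{m-1}/(\pm i-1)$. Since $\deg P<m$, this forces $P=t^{m-1}/(\pm i-1)$ for both signs, which is impossible.

\emph{Type \textup{(5)}.} Take $u=x^{1-m}(c_+\omega_{m,y}+c_-\omega_{m,-y})$. Here $\omega_m(\gamma,\gamma)=0$, and the second line of \eqref{E:lambda} applied to $\omega_m$ gives $\gamma^{m-1}$. Hence $\lambda_\gamma(u)=c_\pm\gamma^{m-1}$ at the $m$ roots of $t^m\mp y$. As before $P=c_+t^{m-1}=c_-t^{m-1}$. So $c_+=c_-\neq0$, the colour $a$ is exceptional, and $U=Z_a$.
\end{proof}

\section{Algebraic independence}\label{Sec:independence}
We now pass from depth two to all depths. Let $G$ be the Galois group of $M$, let $W_a$ be the dual of the fibre of $V_a$, and put $W:=\bigoplus_aW_a$.

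By Theorem~\ref{T:generators}, the graded dual of $H_\cC\otimes\CC$ is the free associative algebra on the duals of the reduced letters. It is a connected cocommutative Hopf algebra, so by the Milnor--Moore theorem it is the enveloping algebra of its Lie algebra $L$ of primitive elements. Homogeneous lifts to $L$ of a basis of $L/[L,L]$ freely generate the associative algebra. Hence $L$ is the free Lie algebra on such lifts. Let $\fl$ be the quotient of $L$ by its part of weight greater than $w$, so that $\fl/[\fl,\fl]=W$.

The product, the coproduct and the colour grading are compatible with $\partial$. Therefore $G$ acts faithfully on $\fl$ by Lie automorphisms that preserve colours. The induced action on $W$ is the surjection $G\to G_0$. Its kernel $G_u$ is unipotent, and we put $\fu:=\Lie G_u$.

\subsection{The key lemma}
Choose a colour-preserving lift $W\subset\fl$. Let $\fl_a^{(k)}$ be the span of the brackets of length $k$ and colour $a$. A derivation is determined by its values on $W$, so
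\[
\fu\subset\bigoplus_{k\geq2}\fd^{(k)},\qquad\fd^{(k)}:=\bigoplus_a\Hom(W_a,\fl_a^{(k)}).
\]
The space $\fl_a^{(2)}$ is dual to the fibre of $\Lambda_a$. Let $\fl'_a\subset\fl_a^{(2)}$ be the annihilator of $Z_a$, and put $\fd':=\bigoplus_a\Hom(W_a,\fl'_a)$.

\begin{lemma}\label{L:key}
The Lie algebra $\fu$ contains $\fd'$ and $\fd^{(k)}$ for every $k\geq3$.
\end{lemma}

\begin{proof}
\emph{Step 1: the projection of $\fu$ to $\fd^{(2)}$ contains $\fd'$.} This step is the usual argument of Kummer theory; compare \cite{Ber01}. The dual of $N_a$ is $\fl_a$ modulo brackets of length at least three. So the projection records the action of $\fu$ on the $N_a$, and its image is a $G_0$-submodule of $\bigoplus_a\Hom(\Lambda_a,V_a)$.

The simple factor attached to $a$ acts irreducibly on $V_a$, and all simple factors of weight at least $\wt(a)$ act trivially on $\Lambda_a$. Hence the summands for different $a$ have no common constituent, and the image has the form $\bigoplus_a\Hom(\Lambda_a/Y_a,V_a)$ for submodules $Y_a\subset\Lambda_a$. The group $G_u$ acts trivially on the preimage of $Y_a$ in $N_a$. That preimage is thus a representation of the reductive group $G_0$, so \eqref{E:extension} splits over $Y_a$. Theorem~\ref{T:split} gives $Y_a\subset Z_a$, as required.

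\emph{Step 2: the brackets $[v,X]$ with $v\in W$ and $X\in\bigoplus_c\fl'_c$ span the brackets of length three.} Let $B$ be their span, and let $v,p,q$ be homogeneous generators. By definition $[v,[p,q]]\in B$, except possibly when $p$ and $q$ have the same colour $b=(m,y)$ with $b^2$ exceptional. If $v$ then has a colour other than $b$, the identity
\[
[v,[p,q]]=[p,[v,q]]-[q,[v,p]]
\]
shows that $[v,[p,q]]\in B$. If $v$ has colour $b$, choose $X'\in[W_{(m,-y)},W_{(m,-y)}]$ with $[p,q]+X'\in\fl'_{b^2}$. The previous case gives $[v,X']\in B$, and hence $[v,[p,q]]\in B$.

\emph{Step 3: the Lie algebra generated by $\fd'$ contains $\fd^{(k)}$ for $k\geq3$.} For a linear form $\nu$ on $W_c$, extended by zero to the other colours, and for $X\in\fl_c$, let $\nu\otimes X$ be the derivation sending $p\in W$ to $\nu(p)X$. We argue by induction on $k$. Let $v\in W_b$ and $X\in\fl_c^{(k-1)}$, with $X\in\fl'_c$ if $k=3$. Put $a:=bc$ and let $\nu$ be a linear form on $W_a$. By Step~2, the derivations $\nu\otimes[v,X]$ span $\fd^{(k)}$.

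We may assume $X\neq0$, so that $\dim W_c=\wt(c)\geq2$. Choose $p\in W_c$ and a linear form $\nu'$ on $W_c$ with $\nu'(p)=1$ and $\nu'(v)=0$. Choose $X'$ involving no generator of colour $c$ such that $[v,p]+X'\in\fl'_a$. We can take $X'=0$ unless $b=c=(m,y)$ and $a$ is exceptional, and in that case we take $X'$ in $[W_{(m,-y)},W_{(m,-y)}]$. Since $X$ involves no generator of colour $a$, we have
\[
\bigl[\,\nu'\otimes X,\ \nu\otimes([v,p]+X')\,\bigr]=\nu\otimes[v,X].
\]
The first entry on the left lies in $\fd'$ if $k=3$ and in $\fd^{(k-1)}$ otherwise, and the second lies in $\fd'$. This completes the induction.

The lowest-degree terms of the elements of $\fu$ span a graded Lie algebra. By Steps 1 and 3, it contains $\fd^{(k)}$ for all $k\geq3$. Descending induction on $k$ shows that $\fu$ itself contains these spaces, and Step~1 then gives $\fd'\subset\fu$.
\end{proof}

\subsection{The transcendence degree}
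Let $A\subset H_\cC$ be the subalgebra generated by the elements of weight at most $w$. By Corollary~\ref{C:polynomial}, it is a polynomial ring. It has $\dim\fl$ variables, since $\fl$ is dual to the indecomposables of weight at most $w$. We introduce three numbers, one for each family of relations:
\begin{itemize}
\item $r_1$ is the number of colours of weight one, minus $\dim\TT$;
\item $r_2$ is the number of pairs $\{(m,y),(m,-y)\}\subset\cC$ with $m$ odd and $3\leq m\leq w$;
\item $r_3$ is the number of exceptional colours of weight at most $w$.
\end{itemize}

\begin{theorem}\label{T:trdeg}
We have $\trdeg_{\oQ}E(A)\geq\dim\fl-r_1-r_2-r_3$.
\end{theorem}

\begin{proof}
The map $S$ is a solution of $M$, and its value at $x=1$ is the character $E$. Modulo weights greater than $w$, this character is $\exp(\ell)$ for a unique $\ell=\sum_a\ell_a\in\fl$. By Theorem~\ref{T:SS} and the facts recalled after it,
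\[
\trdeg_{\oQ}E(A)\geq\dim G\ell .
\]
The image $\bar\ell_a\in W_a$ is the value of a nonzero solution of $V_a$ at an ordinary point, so it is nonzero. We may therefore choose the lift $W\subset\fl$ so that $\ell_a\in W_a$ for all $a$. Lemma~\ref{L:key} shows that $\fu\ell$ contains every $\fl'_a$ and every $\fl_a^{(k)}$ with $k\geq3$. Hence
\[
\dim G_u\ell\geq\dim[\fl,\fl]-r_3 .
\]

Next consider the orbit of $\bar\ell\in W$ under $G_0$, using Proposition~\ref{P:G0}. The torus contributes $\dim\TT$. The groups $\SL_s$ and $\Sp_s$ are transitive on nonzero vectors. For $s\geq3$, the $\SL_s$-orbit of a pair consisting of a nonzero vector and a nonzero covector has dimension $2s-1$. So $\dim G_0\bar\ell=\dim W-r_1-r_2$. The theorem follows, because $G_u\ell$ lies in a fibre of $G\ell\to G_0\bar\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:basis}}
Let $\cC$ be generated by the colour $(1,1)$. Then $r_1=r_2=r_3=0$ for every $w$. By Theorem~\ref{T:trdeg}, the homomorphism $E$ is injective on the polynomial ring $A$. Letting $w$ grow, we obtain an isomorphism $H_\cC\cong\cE$ which carries the weight $w$ part onto $\cE_w$. Theorem~\ref{T:generators} and Corollary~\ref{C:polynomial} now give the basis, the direct sum and the free generators. There are $s$ reduced letters of weight $s$, so
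\[
\sum_{w\geq0}(\dim_{\oQ}\cE_w)X^w=\Bigl(1-\sum_{s\geq1}sX^s\Bigr)^{-1}=1+\frac{X}{1-3X+X^2}=1+\sum_{w\geq1}F_{2w}X^w .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{T:relations}}
Let $J\subset H$ be the ideal generated by the three families. Proposition~\ref{P:three} gives $J\subset\ker E$. Every element of $H$ lies in the algebra $A$ attached to some $\cC$ and $w$, so it suffices to prove that $A\cap\ker E\subset J$.

Let $J_A\subset A$ be the ideal generated by the following elements:
\begin{itemize}
\item the differences of two monomials in the $[e_{(1,z)}]$ whose arguments $z$ have the same sum;
\item the $r_2$ quadrics \eqref{R2} attached to the pairs counted by $r_2$;
\item the $r_3$ elements \eqref{R3} attached to the exceptional colours.
\end{itemize}
The elements of the first kind follow from \eqref{R1}, so $J_A\subset J$.

By Corollary~\ref{C:polynomial}, we can choose free generators of $A$ that include the reduced letters and the $r_3$ elements of the third kind. The listed relations of weight one, the individual quadrics and these $r_3$ generators then involve disjoint sets of variables. Consequently $A/J_A$ is a tensor product over $\oQ$ of
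\begin{itemize}
\item the algebra of the additive monoid generated by the $z$ with $(1,z)\in\cC$,
\item the coordinate rings of $r_2$ nondegenerate quadrics, each in at least six variables, and
\item a polynomial ring.
\end{itemize}
Each factor is a domain, so $A/J_A$ is a domain of dimension $\dim\fl-r_1-r_2-r_3$. It surjects onto $E(A)$, whose dimension is at least as large by Theorem~\ref{T:trdeg}. This surjection is therefore an isomorphism, and $A\cap\ker E=J_A\subset J$.\qed

\end{document}
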